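\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\md}{mod}

\begin{document}

\title{The Exact Law of Motion of Action Frequencies\\ under Misspecified Learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An agent repeatedly acts, observes a consequence, and learns within a possibly misspecified model. Esponda, Pouzo and Yamamoto showed that, with finitely many actions, the frequency of her actions asymptotically follows a differential inclusion. That inclusion can be far too large when several models fit the data equally well. We replace it by a smaller one, valid for every compact action space, and prove that the new inclusion is exact. A curve describes the long-run frequency of some agent whose errors of updating and choice vanish on average if and only if it asymptotically follows the inclusion. In identified environments, and up to a slow change of clock in generic finite environments, no errors of updating are needed. Without some such condition, no law of motion is exact for agents who update perfectly.
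\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An agent who learns with the wrong model need not settle down. A seller who misunderstands her demand curve may alternate between prices forever, because the data generated by each price recommend the other (Nyarko, 1991). To predict her average price or profit, we need to know how often she takes each action.

The general answer to date is due to Esponda, Pouzo and Yamamoto (2021, henceforth EPY). Let $\Theta(\sigma)$ be the set of models that best fit the data generated by the action frequency $\sigma$, and let $F(\mu)$ be the set of actions that the agent may take at belief $\mu$. Their main result, Theorem 2, says that with finitely many actions the frequency asymptotically follows the differential inclusion
\begin{equation}\label{eq:EPY}
\dot\sigma\in\Delta F(\Delta\Theta(\sigma))-\sigma .
\end{equation}

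This is a necessary condition, and it can be a weak one. When several models fit equally well, (\ref{eq:EPY}) allows every mixture of the actions that are optimal for some belief over those models. Such ties are not exceptional. If the action recommended by each of two models produces evidence for the other, the frequency is drawn to a tie and remains there. In Example \ref{ex:bet}, a bettor can abstain, and (\ref{eq:EPY}) places no restriction on how often she does so. The unique Berk-Nash equilibrium has her abstain always. In fact she abstains between $25\%$ and $40\%$ of the time, and both bounds are attained.

This paper determines which paths of the frequency are possible. The starting point is that the odds between tied models change by a non-negligible amount in every period, while the frequency changes by order $1/t$. The mixture that is played at a tie is therefore set by the stationary behavior of the belief. For each closed set of models $S$ we define a set $G(S)\subseteq\Delta F(\Delta S)$ of \emph{sustainable} mixtures. These are the mixtures generated by nearly stationary belief processes that keep all of $S$ in contention. We then study the inclusion $\dot\sigma\in G(\Theta(\sigma))-\sigma$.

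There are three main results. Theorem \ref{thm:nec} shows that the frequency asymptotically follows this inclusion. It allows any compact action space, requires only a first moment of the log-likelihood ratios, and covers every agent whose errors of updating and choice vanish on average. Theorem \ref{thm:suf} is the converse, under the same assumptions: every curve that asymptotically follows the inclusion is, with probability one, the long-run path of such an agent. Theorem \ref{thm:bayes} shows that this agent can be taken to apply Bayes' rule perfectly when the closest model is unique. The same holds in generic finite environments, up to a slow change of clock. Proposition \ref{prop:imp} shows that, without any such condition, no law of motion is both necessary and sufficient for perfect Bayesians.

The environment and the focus on frequencies come from EPY, who build on Berk (1966), Esponda and Pouzo (2016), and Bena\"im, Hofbauer and Sorin (2005). Fudenberg, Lanzani and Strack (2021) and Jin (2026) refine Berk-Nash equilibrium for the case in which the action itself converges, and Frick, Iijima and Ishii (2023) give conditions for beliefs to converge. Heidhues, K\H{o}szegi and Strack (2021) allow a continuum of actions when the posterior has a one-dimensional summary. Esponda and Pouzo (2025) allow compact action spaces and characterize the set of actions that can recur, with a converse that uses identification and selective sampling. The closest analyses of oscillating beliefs are Fudenberg, Romanyuk and Strack (2017), with two models in continuous time, and Dai, Chen and Qian (2026). The latter study stationary distributions of the posterior under Thompson sampling with finitely many models, and classify the case of two models and two actions.

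Several of our tools are borrowed. Supporting a limit by vanishing mistakes is an idea of Fudenberg and Kreps (1993), adapted to misspecification by Esponda and Pouzo (2016). Bena\"im (1996) has a converse for abstract stochastic approximation. Obtaining a slow velocity by averaging over a fast process is classical (Kurtz, 1992), and Fayolle, Malyshev and Menshikov (1995) apply it to random walks on the faces of an orthant. Our duality is a version of the linear programming approach to average-reward control (Manne, 1960). We measure changes of belief in Hilbert's projective metric (Birkhoff, 1957).

Section \ref{sec:env} describes the environment. Section \ref{sec:beliefs} studies beliefs and defines $G$, and Section \ref{sec:freq} states the main theorems. Section \ref{sec:conv} derives convergence results, and Section \ref{sec:BN} compares them with Berk-Nash equilibrium. The Appendix contains the longer proofs.

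\section{The environment}\label{sec:env}

\emph{Objective environment and subjective models.} In each period $t=0,1,\dots$ the agent takes an action $x_t\in X$ and observes a consequence $y_t\in Y$ drawn from $Q(\cdot\mid x_t)$. She entertains models $Q_\theta(\cdot\mid x)$, indexed by $\theta\in\Theta$, and has a prior $\mu_0$. We write $E_x$ for expectation under $Q(\cdot\mid x)$.

\begin{assumption}\label{as:1}
$X$ and $\Theta$ are compact metric spaces and $Y$ is a standard Borel space. The kernels $Q$ and $Q_\theta$ have densities $q$ and $q_\theta$ with respect to a common measure.
\end{assumption}

\begin{assumption}\label{as:2}
Up to $Q(\cdot\mid x)$-null sets, the log-likelihood ratio
\[
\ell(x,y)(\theta)=\ln\frac{q_\theta(y\mid x)}{q(y\mid x)}
\]
defines a measurable map $\ell:X\times Y\to C(\Theta)$. Its law under $Q(\cdot\mid x)$ is weakly continuous in $x$. There is an integrable random variable $Z\ge0$ such that $Q(\|\ell(x,y)\|>r\mid x)\le P(Z>r)$ for all $x$ and $r$, where $\|\cdot\|$ is the supremum norm.
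\end{assumption}

\begin{assumption}\label{as:3}
The prior $\mu_0$ has full support.
\end{assumption}

\begin{assumption}\label{as:4}
The policy correspondence $F:\Delta\Theta\rightrightarrows X$ has nonempty values and a closed graph.
\end{assumption}

These assumptions are maintained throughout, and they are weaker than those of EPY. When $X$ is finite, continuity in $x$ is automatic and the tail condition asks for an integrable envelope, where EPY ask for a square-integrable one. The leading example of $F$ is the set of optimal actions of a myopic or forward-looking agent.

The Kullback-Leibler divergence $K(\theta,x)=-E_x\ell(x,y)(\theta)$ is jointly continuous. For a measure $n$ on $X$, put $K(\theta,n)=\int K(\theta,x)\,n(dx)$ and $\Theta(n)=\arg\min_\theta K(\theta,n)$.

\medskip
\emph{Distances.} The metrics on $X$ and $\Theta$ are denoted $d$ and are bounded by one. The same letter denotes the Kantorovich metrics on $\Delta X$ and $\Delta\Theta$, which induce weak convergence. Write $\osc g=\sup g-\inf g$. Hilbert's projective distance between beliefs is
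\[
h(\mu,\mu')=\operatorname{ess\,sup}\ln\frac{d\mu'}{d\mu}-\operatorname{ess\,inf}\ln\frac{d\mu'}{d\mu},
\]
and it is infinite if the two are not equivalent. It is the largest change in the log-odds between two models. The distance of a choice from the policy correspondence is
\[
\lambda(\mu,x)=\min\{d(\mu,\mu')+d(x,x'):x'\in F(\mu')\}\in[0,1].
\]

\medskip
\emph{Learners.} For a bounded function $g$, let $\mu^g$ be the belief proportional to $e^{g}\mu$. Bayes' rule is $B(x,y,\mu)=\mu^{\ell(x,y)}$. A \emph{learner} is a process $(\mu_t,x_t,y_t)$ that starts from $\mu_0$, together with a filtration. We require that $(\mu_t,x_t)$ be $\F_t$-measurable, and that $y_t$ be $\F_{t+1}$-measurable with conditional law $Q(\cdot\mid x_t)$ given $\F_t$. Randomization and history dependence are allowed. Her errors of updating and of choice are
\[
h_t=h\bigl(\mu_{t+1},B(x_t,y_t,\mu_t)\bigr),\qquad \lambda_t=\lambda(\mu_t,x_t).
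\]

\begin{defn}
A learner is \textbf{admissible} if $t^{-1}\sum_{s<t}(h_s+\lambda_s)\to0$ almost surely. She is \textbf{Bayesian} if $h_t=0$ for all $t$.
\end{defn}

The agent in EPY has $h_t=\lambda_t=0$, so she is both admissible and Bayesian.

\medskip
\emph{Action frequency.} The action counts are $n_t=\sum_{s<t}\delta_{x_s}$ and the frequency is $\sigma_t=n_t/t$. On the logarithmic time scale, the frequency traces the curve $\w(s)=\sigma_{\lfloor e^s\rfloor}$. This differs from the interpolation in EPY by a constant shift of time and a vanishing error.

\section{Asymptotic characterization of beliefs}\label{sec:beliefs}

We first record that beliefs concentrate on the closest models. This is the familiar result of Berk (1966) and EPY, adapted to our setting.

\begin{lem}\label{lem:conc}
For any learner, the following holds almost surely on the event $\sum_{s<t}h_s=o(t)$. If $t_k\to\infty$, $\sigma_{t_k}\to\sigma$, and $U\supseteq\Theta(\sigma)$ is open, then $\mu_{t_k}(U)\to1$.
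\end{lem}
\begin{proof}See Appendix \ref{ap:prelim}.\end{proof}

The lemma does not say how the belief moves within a set $S$ of tied models. For a distribution $\rho$ of belief-action pairs $(\mu,x)$, let $\rho_X$ be the law of $x$ and $\rho^-$ the law of $\mu$. Let $\rho^+$ be the law of $B(x,y,\mu)$ when $y\sim Q(\cdot\mid x)$. Call $\rho$ a \emph{steady state on $S$} if $\rho^+=\rho^-$ and, $\rho$-almost surely, $\mu\in\Delta S$ and $x\in F(\mu)$.

Steady states are natural candidates to describe behavior at a tie, but there are too many of them. Certainty in one model is always a steady state, even if the resulting data favor another tied model. Requiring full support on $S$ goes too far, because the log-odds may be null recurrent. We therefore keep full support and relax stationarity, measuring its failure in log-odds.

For a nonempty finite $N\subseteq\Theta$, let $\Delta^\circ N$ be the set of beliefs with support exactly $N$. A \emph{plan on $N$} is a finitely supported distribution $\rho$ on $\Delta^\circ N\times X$. Its \emph{defect} is
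\[
D(\rho)=\int\lambda\,d\rho+W_h(\rho^-,\rho^+),
\]
where $W_h$ is the Kantorovich distance for the metric $h$. Thus $D(\rho)$ is the least expected error per period that keeps an agent's beliefs and actions distributed according to $\rho$. Put
\[
J_N(\alpha)=\inf\{D(\rho)+d(\rho_X,\alpha):\rho\text{ is a plan on }N\},\qquad\alpha\in\Delta X.
\]
Let $\md_\delta(g)=\max\{|g(\theta)-g(\theta')|:d(\theta,\theta')\le\delta\}$ and $\omega(\delta)=\delta+\sup_xE_x\md_\delta(\ell(x,y))$. By Assumption \ref{as:2} and Dini's theorem, $\omega(\delta)\to0$ as $\delta\to0$.

\begin{lem}\label{lem:cont}
If $N$ and $N'$ are within Hausdorff distance $\delta$, then $|J_N-J_{N'}|\le2\omega(\delta)$.
\end{lem}
\begin{proof}See Appendix \ref{ap:dual}.\end{proof}

Hence, for every nonempty closed $S\subseteq\Theta$, the functions $J_N$ converge uniformly to a limit $J_S$ as $N\to S$ in the Hausdorff metric.

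\begin{defn}
The set of mixtures that are \textbf{sustainable on $S$} is
\[
G(S)=\{\alpha\in\Delta X:J_S(\alpha)=0\}.
\]
\end{defn}

Sustainability can be checked by linear inequalities. A \emph{test on $N$} is a pair of 1-Lipschitz functions $p:(X,d)\to\R$ and $\phi:(\Delta^\circ N,h)\to\R$. Define
\[
\A\phi(\nu,x)=E_x\phi(B(x,y,\nu))-\phi(\nu),\qquad
H(p,\phi)=\sup_{\nu,x}\{p(x)-\lambda(\nu,x)+\A\phi(\nu,x)\}.
\]

\begin{lem}\label{lem:dual}
$J_N(\alpha)=\max\{\int p\,d\alpha-H(p,\phi):(p,\phi)\text{ is a test on }N\}$.
\end{lem}
\begin{proof}See Appendix \ref{ap:dual}.\end{proof}

Let $\bar K(\mu,x)=-E_x\ln\int e^{\ell(x,y)}d\mu$ be the divergence of the agent's forecast at belief $\mu$.

\begin{prop}\label{prop:G}
Let $S\subseteq\Theta$ be nonempty and closed.
\begin{itemize}
\item[(i)] $G(S)$ is compact and convex. It may be empty.
\item[(ii)] Every $\alpha\in G(S)$ equals $\rho_X$ for a steady state $\rho$ on $S$ such that $K(\theta,\alpha)=\int\bar K\,d\rho$ for all $\theta\in S$. In particular, $G(S)\subseteq\Delta F(\Delta S)$.
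\item[(iii)] Suppose that $\ell(x,y)$ is almost surely constant on $S$ for each $x\in\supp\alpha$. Then $\alpha\in G(S)$ if and only if $\alpha\in\Delta F(\Delta S)$. In particular, $G(\{\theta\})=\Delta F(\delta_\theta)$.
\item[(iv)] If $S$ is finite and $\rho$ is a steady state whose beliefs lie in $\Delta^\circ S$, then $\rho_X\in G(S)$.
\end{itemize}
\end{prop}
\begin{proof}See Appendix \ref{ap:G}.\end{proof}

\section{Asymptotic characterization of action frequencies}\label{sec:freq}

We begin informally. Consider the dates between $T$ and $(1+\eta)T$, with $T$ large and $\eta$ small. The frequency stays near some $\sigma$, and the belief is concentrated near $S=\Theta(\sigma)$. In a typical window of this kind the models in $S$ stay nearly tied, since otherwise the tie would have lasted only an instant. The net change in their log-odds is therefore small compared with the length of the window. Play in the window then resembles a plan with a small defect, and its action distribution $\alpha$ is nearly sustainable on $S$. The frequency moves by about $\eta(\alpha-\sigma)$. This suggests the inclusion
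\begin{equation}\label{eq:DI}
\dot\sigma\in G(\Theta(\sigma))-\sigma .
\end{equation}

A \textbf{solution} of (\ref{eq:DI}) on an interval is a curve $\sigma(\cdot)$ in $\Delta X$ for which there is a measurable $\alpha(\cdot)$ such that $\alpha(s)\in G(\Theta(\sigma(s)))$ for almost every $s$, and
\[
\sigma(s')-\sigma(s)=\int_s^{s'}(\alpha(r)-\sigma(r))\,dr\qquad\text{for all }s<s'.
\]
The equality is understood after integrating against continuous functions on $X$. A solution spends zero time at points where $G(\Theta(\sigma))$ is empty. Let $\mathcal S^L$ be the set of solutions on $[0,L]$. A curve $v:\R_+\to\Delta X$ is a \textbf{pseudotrajectory} if, for every $L>0$,
\begin{equation}\label{eq:APT}
\lim_{s\to\infty}\ \inf_{\sigma\in\mathcal S^L}\ \sup_{0\le r\le L}d\bigl(v(s+r),\sigma(r)\bigr)=0 .
\end{equation}

\begin{thm}\label{thm:nec}
For every admissible learner, the following holds almost surely. Every sequence of shifts $\w(s_k+\cdot)$ with $s_k\to\infty$ has a subsequence that converges, uniformly on compact sets, to a solution of (\ref{eq:DI}) on $\R$. In particular, $\w$ is a pseudotrajectory.
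\end{thm}
\begin{proof}See Appendix \ref{ap:nec}.\end{proof}

By Proposition \ref{prop:G}(ii), every solution of (\ref{eq:DI}) solves (\ref{eq:EPY}). Theorem \ref{thm:nec} therefore strengthens the conclusion of EPY while weakening the hypotheses.\footnote{In the 2019 arXiv version of EPY, the approximating solution is required to start exactly at $\w(s)$, whereas in (\ref{eq:APT}) it starts within a vanishing distance of that point. Their proof establishes the latter form. The former can fail, as Appendix \ref{ap:anchor} shows.} The usual theory of differential inclusions does not apply here, because the right side of (\ref{eq:DI}) need not be upper hemicontinuous. The proof instead turns each test of Lemma \ref{lem:dual} into a martingale inequality.

The next theorem shows that nothing more can be said about admissible learners.

\begin{thm}\label{thm:suf}
For every pseudotrajectory $v$ there is an admissible learner such that $d(\w(s),v(s))\to0$ almost surely as $s\to\infty$.
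\end{thm}
\begin{proof}See Appendix \ref{ap:suf}.\end{proof}

Together, the two theorems say that the long-run paths of admissible learners are exactly the pseudotrajectories of (\ref{eq:DI}). This holds for every prior with full support.

The learner in Theorem \ref{thm:suf} makes errors of updating. One would like to remove them, leaving only rare errors of choice. In full generality this is impossible, whatever law of motion is proposed.

\begin{prop}\label{prop:imp}
There is a finite environment with the following property. For every admissible Bayesian learner, almost surely, the constant curve at each pure action is a limit of shifts of $\w$. Consequently, no choice of the sets $\mathcal S^L$ makes both Theorem \ref{thm:nec} and Theorem \ref{thm:suf} true for Bayesian learners.
\end{prop}
\begin{proof}
We use Berk's coin. Let $X=Y=\{0,1\}$, $Q(1\mid x)=1/2$, and $Q_\theta(1\mid x)=\theta\in\{1/4,3/4\}$, with a uniform prior. The agent wants to guess $y$. Whatever she does, her log-odds are $R_t\ln3$ for a simple random walk $R_t$.

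Fix $M>1$. By Donsker's theorem, the probability that $R_t\ge1$ throughout $[T,MT]$ has a positive limit as $T\to\infty$. So this happens for infinitely many $T$ with positive probability, and hence with probability one by the Hewitt-Savage law. In those windows $\lambda(\mu_t,0)$ is bounded away from zero, so action $0$ is taken $o(T)$ times. As $M$ is arbitrary, the constant curve $\delta_1$ is a limit of shifts of $\w$. The same argument applies to $\delta_0$.

If $\w$ satisfies (\ref{eq:APT}) for some sets $\mathcal S^L$, then so does the constant curve $\delta_1$. Yet the frequency of an admissible Bayesian learner almost surely fails to converge to $\delta_1$.
\end{proof}

The obstacle is that the agent's actions have no influence on the odds between the tied models. The following condition gives them that influence. For finite $S$, let $V_S$ be the space of functions on $S$ modulo constants, normed by $|z|=\osc z$.

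\begin{defn}\label{def:reg}
An environment with finite $X$ and $\Theta$ is \textbf{regular} if, for every $\sigma\in\Delta X$ and $S=\Theta(\sigma)$:
\begin{itemize}
\item[(R1)] the vectors $K(\cdot,x)$, $x\in\supp\sigma$, span $V_S$;
\item[(R2)] the supports of the laws of $\ell(x,y)$ in $V_S$, $x\in X$, together generate a dense subgroup of $V_S$.
\end{itemize}
\end{defn}

\begin{thm}\label{thm:bayes}
Let $v$ be a pseudotrajectory.
\begin{itemize}
\item[(i)] If $\Theta(\sigma)$ is a singleton at every accumulation point $\sigma$ of $v$, then the learner in Theorem \ref{thm:suf} can be taken to be Bayesian.
\item[(ii)] If the environment is regular, there are an admissible Bayesian learner and a deterministic piecewise linear change of time $\chi$, with slope tending to one, such that $d(\w(\chi(s)),v(s))\to0$ almost surely.
\item[(iii)] If $X$, $\Theta$ and $Y$ are finite and $|Y|\ge2$, then the environment is regular for every strictly positive $Q$ and Lebesgue-almost every $(Q_\theta)_{\theta\in\Theta}$.
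\end{itemize}
\end{thm}
\begin{proof}See Appendix \ref{ap:bayes}.\end{proof}

The change of time in part (ii) affects neither the accumulation points of a curve nor the limits of its shifts. Note that Theorems \ref{thm:suf} and \ref{thm:bayes} do not say which pseudotrajectories an entirely error-free agent follows with positive probability. That can depend on her prior, as Example \ref{ex:bet} shows.

\section{Convergence results}\label{sec:conv}

\subsection{Equilibrium}

\begin{defn}
A mixture $\sigma\in\Delta X$ is a \textbf{sustainable equilibrium} if $\sigma\in G(\Theta(\sigma))$.
\end{defn}

\begin{prop}\label{prop:eq}
For every admissible learner, almost surely, if $\sigma_t$ converges then its limit is a sustainable equilibrium. Conversely, every sustainable equilibrium $\sigma$ is the almost sure limit of the frequency of some admissible learner. She can be taken to be Bayesian if $\Theta(\sigma)$ is a singleton or the environment is regular.
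\end{prop}
\begin{proof}
The constant curve at $\sigma$ solves (\ref{eq:DI}) if and only if $\sigma\in G(\Theta(\sigma))$. Apply Theorems \ref{thm:nec}--\ref{thm:bayes}.
\end{proof}

\subsection{Two models}

For a pair of models $S=\{\theta_0,\theta_1\}$, let $b(x)=K(\theta_0,x)-K(\theta_1,x)$ be the drift of the log-odds of $\theta_1$ under action $x$. The next result computes $G(S)$. It then applies this to negative reinforcement, with an arbitrary compact set of actions.

\begin{prop}\label{prop:two}
\begin{itemize}
\item[(i)] Suppose that $b$ has a constant nonzero sign on each of $F(\delta_{\theta_0})$ and $F(\delta_{\theta_1})$. Then $G(S)$ is the set of action marginals of steady states whose beliefs lie in $\Delta^\circ S$.
\item[(ii)] Suppose that $\Theta=S$, that $b>0$ on $F(\delta_{\theta_0})$, and that $b<0$ on $F(\delta_{\theta_1})$. Then $d(\sigma_t,G(\Theta))\to0$ almost surely, for every admissible learner.
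\item[(iii)] Suppose in addition that $F$ is single-valued at Lebesgue-almost every belief, and that under each action the increment of the log-odds has a positive density on $\R$. Then $G(\Theta)$ is a single point, and $\sigma_t$ converges to it almost surely.
\end{itemize}
\end{prop}
\begin{proof}See Appendix \ref{ap:two}.\end{proof}

\begin{example}\label{ex:bet}
Let $Y=\{0,1\}$. The agent can bet low ($x_L$), abstain ($x_M$), or bet high ($x_H$), with payoffs $\frac12-y$, $\frac1{12}$ and $y-\frac12$. She believes that $y=1$ with a probability $\theta\in\{\frac14,\frac34\}$ that does not depend on her action. In truth her bets move the outcome against her: $y=1$ has probability $\frac23$, $\frac12$ and $\frac13$ under $x_L$, $x_M$ and $x_H$.

For any discount factor, she bets low when her odds on $\theta=\frac34$ are below $\frac12$, bets high when they are above $2$, and abstains in between. The models tie when $\sigma(x_L)=\sigma(x_H)$. Every point of this segment is a rest point of (\ref{eq:EPY}), so that inclusion does not restrict $\sigma(x_M)$.

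We compute $G(\Theta)$ from Proposition \ref{prop:two}(i). Each observation multiplies the odds by $3$ or $\frac13$. By conditioning, it suffices to study steady states on a single orbit $\{3^io:i\in\mathbb Z\}$, with $o>0$. Let $f_i$ be the stationary probability of a move from $i$ to $i+1$, which equals that of the reverse move. The mass at $i$ is $f_{i-1}+f_i$. The difference $f_i-f_{i-1}$ is one third of the mass of $x_L$ at $i$ minus one third of the mass of $x_H$ at $i$.

Hence $f$ rises to a maximum $f^*$ and then falls, and $\rho_X(x_L)=\rho_X(x_H)=3f^*$. Each point has mass at most $2f^*$, with equality if $x_M$ is the only action used there. An orbit has at least one point in $(\frac12,2)$ and at most two in $[\frac12,2]$. So $2f^*\le\rho_X(x_M)\le4f^*$. The orbits through $1$ and $\sqrt3$ attain these two bounds. By convexity,
\[
G(\Theta)=\left\{\sigma:\sigma(x_L)=\sigma(x_H),\ \tfrac14\le\sigma(x_M)\le\tfrac25\right\}.
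\]
Every admissible learner therefore abstains between $25\%$ and $40\%$ of the time in the long run. Error-free agents with prior odds $1$ and $\sqrt3$ attain the two bounds, since their beliefs are positive recurrent birth-and-death chains on these orbits.
\end{example}

\section{Relationship to Berk-Nash equilibrium}\label{sec:BN}

Let $F$ be the myopic best reply. A mixture $\sigma$ is a Berk-Nash equilibrium if its support lies in $F(\mu)$ for a single belief $\mu\in\Delta\Theta(\sigma)$. The equilibria of EPY are the rest points of (\ref{eq:EPY}), which allow a different belief for each action. By Proposition \ref{prop:G}(ii), every sustainable equilibrium is such a rest point. By Proposition \ref{prop:G}(iii), the two notions agree under weak identification, that is, when all closest models make the same predictions for the actions in $\supp\sigma$.

Without weak identification, sustainable equilibria and Berk-Nash equilibria can be disjoint. In Example \ref{ex:bet}, no belief makes both bets optimal, so the only Berk-Nash equilibrium is $\delta_{x_M}$. This is not sustainable, because the data generated by abstaining keep moving the belief. For pure actions, that consideration is the only additional restriction, for any $F$.

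\begin{prop}\label{prop:pure}
A pure action $\delta_x$ is a sustainable equilibrium if and only if $x\in F(\mu)$ for some $\mu\in\Delta\Theta(\delta_x)$ such that $B(x,y,\mu)=\mu$ for $Q(\cdot\mid x)$-almost every $y$.
\end{prop}
\begin{proof}See Appendix \ref{ap:pure}.\end{proof}

Thus $x$ must be supported by a belief on \emph{some} class of closest models that are observationally equivalent under $x$. The uniform Berk-Nash equilibrium of Fudenberg, Lanzani and Strack (2021) requires such a belief on \emph{every} class. Their condition is necessary for the action of an error-free agent to converge. Ours is necessary and sufficient for the frequency of some admissible learner to converge to $\delta_x$.

\section*{References}
\addcontentsline{toc}{section}{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bena\"im, M. (1996). A dynamical system approach to stochastic approximations. \emph{SIAM Journal on Control and Optimization} 34, 437--472.
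\item Bena\"im, M., J. Hofbauer and S. Sorin (2005). Stochastic approximations and differential inclusions. \emph{SIAM Journal on Control and Optimization} 44, 328--348.
\item Berk, R. H. (1966). Limiting behavior of posterior distributions when the model is incorrect. \emph{Annals of Mathematical Statistics} 37, 51--58.
\item Birkhoff, G. (1957). Extensions of Jentzsch's theorem. \emph{Transactions of the American Mathematical Society} 85, 219--227.
\item Dai, X., D. Chen and Y. Qian (2026). Dynamic decision-making under model misspecification: A stochastic stability approach. arXiv:2602.17086.
\item Esponda, I. and D. Pouzo (2016). Berk-Nash equilibrium: A framework for modeling agents with misspecified models. \emph{Econometrica} 84, 1093--1130.
\item Esponda, I. and D. Pouzo (2025). Berk-Nash rationalizability. arXiv:2505.20708.
\item Esponda, I., D. Pouzo and Y. Yamamoto (2021). Asymptotic behavior of Bayesian learners with misspecified models. \emph{Journal of Economic Theory} 195, 105260. Theorem numbers refer to arXiv:1904.08551 (2019).
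\item Fan, K. (1953). Minimax theorems. \emph{Proceedings of the National Academy of Sciences} 39, 42--47.
\item Fayolle, G., V. A. Malyshev and M. V. Menshikov (1995). \emph{Topics in the Constructive Theory of Countable Markov Chains}. Cambridge University Press.
\item Frick, M., R. Iijima and Y. Ishii (2023). Belief convergence under misspecified learning: A martingale approach. \emph{Review of Economic Studies} 90, 781--814.
\item Fudenberg, D. and D. M. Kreps (1993). Learning mixed equilibria. \emph{Games and Economic Behavior} 5, 320--367.
\item Fudenberg, D., G. Lanzani and P. Strack (2021). Limit points of endogenous misspecified learning. \emph{Econometrica} 89, 1065--1098.
\item Fudenberg, D., G. Romanyuk and P. Strack (2017). Active learning with a misspecified prior. \emph{Theoretical Economics} 12, 1155--1189.
\item Heidhues, P., B. K\H{o}szegi and P. Strack (2021). Convergence in models of misspecified learning. \emph{Theoretical Economics} 16, 73--99.
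\item Jin, D. J. (2026). Singular equilibrium and selection of narratives. arXiv:2610.11615.
\item Kurtz, T. G. (1992). Averaging for martingale problems and stochastic approximation. In \emph{Applied Stochastic Analysis}, Springer, 186--209.
\item Manne, A. S. (1960). Linear programming and sequential decisions. \emph{Management Science} 6, 259--267.
\item Nyarko, Y. (1991). Learning in mis-specified models and the possibility of cycles. \emph{Journal of Economic Theory} 55, 416--427.
\end{list}

\appendix
\section{Appendix}

\subsection{Preliminaries and proof of Lemma \ref{lem:conc}}\label{ap:prelim}

Write $\ell_t=\ell(x_t,y_t)$ and $\bar\mu[n]=\mu_0^{-K(\cdot,n)}$. The following facts follow directly from the definition of $h$.
\begin{itemize}
\item $h(\mu^g,\mu'^g)=h(\mu,\mu')$ and $h(\mu^g,\mu)\le\osc g\le2\|g\|$.
\item Neither conditioning on a set of positive measure nor applying a Markov kernel increases $h$.
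\item $|\ln(d\mu'/d\mu)|\le h(\mu,\mu')$, and hence $d\le h$.
\end{itemize}
By Assumption \ref{as:2}, both $\bar K$ and the law of $B(x,y,\mu)$ are continuous in $(\mu,x)$.

By compactness, neither $G$ nor admissibility depends on the choice of a compatible metric on $X$. We replace that metric by its maximum with $\|K(\cdot,x)-K(\cdot,x')\|/(1+2EZ)$. Then $K(\theta,\cdot)$ is Lipschitz, uniformly in $\theta$. Signed measures on $X$ carry the bounded-Lipschitz norm, which agrees with $d$ on differences of probability measures.

\begin{lem}\label{lem:lln}
Let $Z'\ge0$ be integrable and $\eps>0$. There is $t_0$, depending only on $\eps$ and the law of $Z'$, with the following property. If $\zeta_t$ is $\F_{t+1}$-measurable and $P(|\zeta_t|>r\mid\F_t)\le P(Z'>r)$ for all $t$ and $r$, then with probability at least $1-\eps$,
\[
\Bigl|\sum_{s<t}\bigl(\zeta_s-E[\zeta_s\mid\F_s]\bigr)\Bigr|\le\eps t\qquad\text{for all }t\ge t_0 .
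\]
The same bound holds for $\|\sum_{s<t}\ell_s+K(\cdot,n_t)\|$, with a $t_0$ that does not depend on the learner. In particular, both quantities are $o(t)$ almost surely.
\end{lem}
\begin{proof}
Let $\zeta_s'$ be $\zeta_s$ clipped to $[-s,s]$. For large $s_0$, the three numbers
\[
\sum_{s\ge s_0}P(Z'>s),\qquad E(Z'-s_0)^+,\qquad\sum_{s\ge s_0}s^{-2}E\min(Z',s)^2
\]
are as small as we wish. The first bounds the probability that clipping matters after $s_0$. The second bounds its effect on each conditional mean. By the H\'ajek-R\'enyi inequality for martingales, $\kappa^{-2}$ times the third bounds the probability that the centered sum of the $\zeta'_s$ over $s_0\le s<t$ ever exceeds $\kappa t$ in absolute value. The first $s_0$ terms have total $L^1$ norm at most $2s_0EZ'$, so Markov's inequality handles them once $t_0$ is large.

For the second claim, apply the first to $\md_\delta(\ell_s)$ and to $\ell_s(\theta)$ for $\theta$ in a finite $\delta$-net. Passing from the net to $\Theta$ costs $2\omega(\delta)t$ plus the deviation of $\sum_s\md_\delta(\ell_s)$ from its compensator.
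\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
By the triangle inequality and Lemma \ref{lem:lln},
\[
h(\mu_t,\bar\mu[n_t])\le\sum_{s<t}h_s+2\Bigl\|\sum_{s<t}\ell_s+K(\cdot,n_t)\Bigr\|=o(t).
\]
Choose $c>0$ and a nonempty open set $U'$ such that $K(\theta,\sigma)\ge K(\theta',\sigma)+2c$ for all $\theta\notin U$ and $\theta'\in U'$. For large $k$, $\mu_{t_k}(U^c)\le e^{-ct_k+o(t_k)}/\mu_0(U')$, which tends to zero.
\end{proof}

We will use the following \emph{cells}. Given a finite $N\subseteq\Theta$ and $\delta>0$, let $U=\{\theta:d(\theta,N)<\delta\}$. Partition $U$ into Borel sets $(U_j)_{j\in N}$ by assigning each point to a nearest element of $N$. Each $U_j$ contains a neighborhood of $j$ and lies within distance $\delta$ of $j$.

\subsection{Proofs of Lemmas \ref{lem:cont} and \ref{lem:dual}}\label{ap:dual}

\begin{proof}[Proof of Lemma \ref{lem:cont}]
Let $M$ be a stochastic matrix from $N$ to $N'$ with $M(j,j')>0$ if and only if $d(j,j')\le\delta$. The map $\nu\mapsto\nu M$ sends $\Delta^\circ N$ into $\Delta^\circ N'$. It does not increase $h$, and $d(\nu M,\nu)\le\delta$. For any $g$, the sum $\sum_j\nu(j)e^{g(j)}M(j,j')$ is within a factor $e^{\pm\md_\delta(g)}$ of $(\nu M)(j')e^{g(j')}$. Hence $h(\nu^gM,(\nu M)^g)\le2\md_\delta(g)$.

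It follows that the image of a plan $\rho$ on $N$ is a plan on $N'$ with the same action marginal and with defect at most $D(\rho)+2\omega(\delta)$. Now exchange the roles of $N$ and $N'$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dual}]
Apply Kantorovich-Rubinstein duality to both $d$ and $W_h$. For any plan $\rho$ this gives
\[
D(\rho)+d(\rho_X,\alpha)=\max_{(p,\phi)}\Bigl\{\int p\,d\alpha-\int(p-\lambda+\A\phi)\,d\rho\Bigr\}.
\]
Normalize $p$ and $\phi$ to vanish at fixed points. The tests then form a convex set that is compact for locally uniform convergence. The expression in braces is affine in $\rho$ and in $(p,\phi)$. It is continuous in $(p,\phi)$ by dominated convergence, because $|\phi(\nu^\ell)-\phi(\nu)|\le2\|\ell\|$.

The minimax theorem (Fan, 1953) applies to a function that is affine in each of two variables ranging over convex sets, and continuous in one variable whose domain is compact. So we may exchange the infimum over $\rho$ with the maximum. Finally, the supremum of $\int(p-\lambda+\A\phi)\,d\rho$ over plans is $H(p,\phi)$.
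\end{proof}

\subsection{Proof of Proposition \ref{prop:G}}\label{ap:G}

(i) By Lemma \ref{lem:dual}, each $J_N$ is convex and 1-Lipschitz. So is $J_S$, which is also nonnegative.

(ii) Take plans $\rho^k$ on sets $N_k\subseteq S$ with $N_k\to S$, $D(\rho^k)\to0$ and $\rho^k_X\to\alpha$. Let $\rho$ be a weak limit point on $\Delta S\times X$. Then $\int\lambda\,d\rho=0$, so $\rho$ is concentrated on the graph of $F$. Since $d\le h$ and the law of the posterior is continuous in $(\mu,x)$, we have $\rho^+=\rho^-$.

For $j\in N_k$, the function $\phi(\nu)=\ln\nu(j)$ is 1-Lipschitz for $h$, and $\A\phi(\nu,x)=\bar K(\nu,x)-K(j,x)$. Thus $|K(j,\rho_X^k)-\int\bar K\,d\rho^k|\le D(\rho^k)$. Let $j$ converge to any $\theta\in S$ as $k\to\infty$.

(iii) One direction follows from (ii). For the other, approximate $\alpha$ by a finitely supported measure on $\supp\alpha$. Take $N\subseteq S$ close to $S$. Pair each action $x$ with a belief in $\Delta^\circ N$ close to some $\mu\in\Delta S$ for which $x\in F(\mu)$. These beliefs are unchanged by updating, so the resulting plan has $\rho^+=\rho^-$ and a small defect.

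(iv) Let $(p,\phi)$ be a test on $S$. By stationarity, $\int\A\phi_R\,d\rho=0$ for the truncation $\phi_R$ of $\phi$ to $[-R,R]$. By dominated convergence, $\int\A\phi\,d\rho=0$. Hence $H(p,\phi)\ge\int p\,d\rho_X$, and Lemma \ref{lem:dual} gives $J_S(\rho_X)=0$. \qed

\subsection{Proof of Theorem \ref{thm:nec}}\label{ap:nec}

Fix a countable dense set $\Theta_0\subseteq\Theta$. For each finite $N\subseteq\Theta_0$, choose countably many tests that attain the maximum in Lemma \ref{lem:dual} on a dense set of mixtures $\alpha$. Both sides of that formula are 1-Lipschitz in $\alpha$, so $J_N$ is everywhere the supremum over these tests. Below, Lemma \ref{lem:lln} is applied only to such sets $N$, such tests, and rational $\delta$. We can therefore fix a single sample path on which all these applications are valid, together with admissibility and Lemma \ref{lem:conc}.

\medskip
\emph{Step 1. An inequality for each test.} Fix $N$ and $\delta$, with cells $U_j$, and set $\nu_t(j)=\mu_t(U_j)/\mu_t(U)$. Then $\nu_t\in\Delta^\circ N$, because $\mu_t$ is equivalent to $\mu_0$. Put $\nu_t^+=B(x_t,y_t,\nu_t)$. The properties of $h$ give, for $t_1<t_2$,
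\begin{align*}
\lambda(\nu_t,x_t)&\le\lambda_t+\delta+\mu_t(U^c),\\
h(\nu_{t+1},\nu_t^+)&\le h_t+2\md_\delta(\ell_t),\\
h(\nu_{t_1},\nu_{t_2})&\le\osc_U\Bigl(\sum\ell_t\Bigr)+\sum h_t .
\end{align*}
Here and below, sums run over $t_1\le t<t_2$.

Let $(p,\phi)$ be a test. By the definition of $H$,
\[
p(x_t)\le H(p,\phi)+\lambda(\nu_t,x_t)-\A\phi(\nu_t,x_t).
\]
The variable $\phi(\nu_t^+)-\phi(\nu_t)$ is bounded by $2\|\ell_t\|$ and has conditional mean $\A\phi(\nu_t,x_t)$. So Lemma \ref{lem:lln} and telescoping give
\[
-\sum\A\phi(\nu_t,x_t)=\sum\bigl(\phi(\nu_t)-\phi(\nu_t^+)\bigr)+o(t_2)
\le h(\nu_{t_1},\nu_{t_2})+\sum h(\nu_{t+1},\nu_t^+)+o(t_2).
\]
Combining these bounds with admissibility and Lemma \ref{lem:lln}, we obtain, uniformly in $t_1<t_2$,
\begin{equation}\label{eq:key}
\sum p(x_t)\le(t_2-t_1)\bigl(H(p,\phi)+2\omega(\delta)\bigr)+\sum\mu_t(U^c)+\osc_UK(\cdot,n_{t_2}-n_{t_1})+o(t_2).
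\end{equation}

\emph{Step 2. Limit curves.} Let $T_k=e^{s_k}$. By the Arzel\`a-Ascoli theorem, along a subsequence $n_{\lfloor T_ku\rfloor}/T_k$ converges locally uniformly to a nondecreasing family of measures $m(u)$ with mass $u$. Equivalently, $\w(s_k+\cdot)$ converges to the curve defined by $\sigma(\ln u)=m(u)/u$.

For each $g\in C(X)$, the function $u\mapsto\int g\,dm(u)$ is Lipschitz. The difference quotients of $m$ are probability measures. Using a countable dense set of functions $g$, we see that $m$ has a weak derivative $a(u)\in\Delta X$ for almost every $u$, and that $m$ is the integral of $a$. It remains to prove that $a(u)\in G(\Theta(m(u)))$ almost everywhere, for then $\sigma$ is a solution with $\alpha(s)=a(e^s)$.

The function $\kappa(u)=\min_\theta K(\theta,m(u))$ is Lipschitz. Fix $u>0$ at which both $a(u)$ and $\kappa'(u)$ exist, and let $S=\Theta(m(u))$. For $\theta\in S$, the nonnegative function $K(\theta,m(\cdot))-\kappa(\cdot)$ vanishes at $u$, so its derivative there is zero. Therefore
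\begin{equation}\label{eq:tie}
K(\theta,a(u))=\kappa'(u)\qquad\text{for all }\theta\in S.
\end{equation}

\emph{Step 3. The velocity is sustainable.} Fix a rational $\delta>0$ and a finite $N\subseteq\Theta_0$ at Hausdorff distance less than $\delta$ from $S$. Then $S\subseteq U$, and every point of $U$ is within $2\delta$ of $S$. By (\ref{eq:tie}), $\osc_UK(\cdot,a(u))\le2\omega(2\delta)$.

For small $\eta>0$, upper hemicontinuity gives $\Theta(m(u'))\subseteq U$ for all $u'\in[u,u+\eta]$. Let $t_1=\lfloor T_ku\rfloor$ and $t_2=\lfloor T_k(u+\eta)\rfloor$. By Lemma \ref{lem:conc} and compactness, $\max_{t_1\le t<t_2}\mu_t(U^c)\to0$.

Divide (\ref{eq:key}) by $\eta T_k$, let $k\to\infty$, and then let $\eta\to0$. This yields
\[
\int p\,da(u)-H(p,\phi)\le2\omega(\delta)+2\omega(2\delta).
\]
Taking the supremum over the chosen tests gives $J_N(a(u))\le4\omega(2\delta)$. By Lemma \ref{lem:cont}, $J_S(a(u))\le6\omega(2\delta)$. Since $\delta$ is arbitrary, $a(u)\in G(S)$.

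This proves the first assertion. If (\ref{eq:APT}) failed for $\w$, some sequence of shifts would stay away from $\mathcal S^L$, contradicting that assertion. \qed

\subsection{Proof of Theorem \ref{thm:suf}}\label{ap:suf}

Steps 1--3 are also used for Theorem \ref{thm:bayes}.

\medskip
\emph{Step 1. Stages.} A \emph{segment} is a curve $m(u)=u\sigma(\ln u)$, $u\in[1,2]$, with $\sigma\in\mathcal S^{\ln2}$. Segments are uniformly Lipschitz, so they form a totally bounded set. Hence for each $\gamma>0$ there is a finite list of segments such that, for all large $k$, some $m_k$ on the list satisfies
\begin{equation}\label{eq:list}
d\bigl(m_k(u)/u,\,v(\ln(2^ku))\bigr)\le\gamma^2\qquad\text{for all }u\in[1,2].
\end{equation}

Play is divided into blocks, and block $k$ follows $m_k$ on a time scale $T$. Consecutive blocks are grouped into stages, and stage $i$ uses $\gamma=1/i$. Each stage uses finitely many segments, intervals and plans, all chosen before its starting date is fixed.

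Constants in $O(\cdot)$ depend only on the primitives. We call a term $o(T)$ if, for each $\eps>0$, with probability at least $1-\eps$ it is at most $\eps T$ in all blocks of the stage, provided that the stage starts late enough. Terms $o(1)$ are defined likewise. Every such term below is deterministic or comes from finitely many uses of Lemma \ref{lem:lln}. The required starting date therefore does not depend on earlier play.

We start stage $i$ so late that (\ref{eq:list}) holds and, with probability at least $1-2^{-i}$, all these terms are as small as needed. In particular, their total in each block is at most $\gamma T$, or $\gamma$ for the terms $o(1)$. By the Borel-Cantelli lemma, the estimates hold almost surely in all late stages.

\medskip
\emph{Step 2. Intervals.} For a segment $m$, almost every $u\in(1,2)$ is \emph{good}, meaning that the weak derivative $a(u)$ exists and belongs to $G(\Theta(m(u)))$. Suppose that a bound $\eta^*(u)>0$ is prescribed at each good point. We always take it to be at most $\gamma$, and small enough that $(m(u+\eta)-m(u))/\eta$ is within $\gamma/2$ of $a(u)$ for all $\eta\le\eta^*(u)$. For finite $X$ we require this in each coordinate as well.

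By Vitali's covering theorem, there are finitely many disjoint intervals $[u,u+\eta]\subset(1,2)$, with $u$ good and $\eta\le\eta^*(u)$, whose total length is at least $1-\gamma$.

\medskip
\emph{Step 3. Running a plan.} Let $\rho$ be a plan with $D(\rho)<\eps$. We define a Markov chain on its support. In state $(\nu,x)$, take action $x$ and observe $y$. Draw $\nu'$ from its conditional law given $B(x,y,\nu)$, under an optimal coupling of $\rho^+$ and $\rho^-$. Then draw $x'$ from $\rho(\cdot\mid\nu')$. With a small probability, instead draw $(\nu',x')$ afresh from $\rho$.

This chain is irreducible and has invariant law $\rho$. If the probability of a fresh draw is small enough, the stationary mean of $\lambda(\nu,x)+h(\nu',B(x,y,\nu))$ is less than $\eps$. Let $P$ be the transition matrix. Any function $f$ of the state can be written as $f-\int f\,d\rho=g-Pg$ for some $g$, so its centered partial sums are a martingale plus a bounded term. By Lemma \ref{lem:lln}, any $l$ consecutive steps of the chain that take place before date $3T$ satisfy
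\begin{equation}\label{eq:chain}
\sum\bigl[\lambda(\nu_t,x_t)+h(\nu_{t+1},B(x_t,y_t,\nu_t))\bigr]\le\eps l+o(T),\qquad
\sum\delta_{x_t}=l\rho_X+o(T).
\end{equation}
This remains true if the chain is paused at dates chosen on the basis of the past.

\medskip
\emph{Step 4. The learner.} Block $k$ consists of the dates in $[T,2T)$, where $T=2^k$. Write $m=m_k$, and fix $\delta$ with $\omega(\delta)\le\gamma$. For each good $u$, let $S=\Theta(m(u))$. Choose a finite $N\subseteq S$ at Hausdorff distance less than $\delta$ from $S$. By Lemma \ref{lem:cont}, there is a plan $\rho$ on $N$ with $D(\rho)+d(\rho_X,a(u))<3\gamma$.

Form the cells $U_j$. Since $U$ is open and contains $S$, there is $c>0$ such that $K(\cdot,m(u))$ exceeds its minimum by at least $c$ outside $U$. Require $2\eta^*(u)EZ<c/2$, and select intervals as in Step 2. Each interval gives a \emph{window} of dates $t_1\le t<t_2$, where $t_1=\lceil Tu\rceil$ and $t_2=\lceil T(u+\eta)\rceil$.

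Before the first block, the learner applies Bayes' rule and acts arbitrarily. Within a block but outside the windows, she holds the belief $\bar\mu[Tm(t/T)]$ and acts arbitrarily. In a window she runs the chain $(\nu_t,x_t)$ for $\rho$. Writing $\bar\mu=\bar\mu[Tm(u)]$, she then holds the belief
\[
\mu_t\ \propto\ \sum_{j\in N}\nu_t(j)\,\bar\mu(\cdot\mid U_j)+\mathbf 1_{U^c}\,e^{g_t}\bar\mu,
\qquad
g_t=\sum_{t_1\le s<t}\Bigl(\ell_s-\ln\sum_{j}\nu_s(j)e^{\ell_s(j)}\Bigr).
\]

\emph{Step 5. Her errors.} We bound the errors in each part of the block.

\emph{Inside a window.} We have $\bar\mu(U^c)\le e^{-cT+o(T)}$ and $g_t\le2\sum\|\ell_s\|\le cT/2+o(T)$. So $\mu_t(U^c)=o(1)$, and $\lambda_t\le\lambda(\nu_t,x_t)+\delta+o(1)$.

Let $\nu_t^+=B(x_t,y_t,\nu_t)$. Up to a common constant, the log-density of $\mu_{t+1}$ with respect to $B(x_t,y_t,\mu_t)$ is zero outside $U$. At $\theta\in U_j$ it equals
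\[
\ln\bigl(\nu_{t+1}(j)/\nu_t^+(j)\bigr)+\ell_t(j)-\ell_t(\theta).
\]
The first term has a nonpositive minimum and a nonnegative maximum over $j$. Therefore $h_t\le h(\nu_{t+1},\nu_t^+)+2\md_\delta(\ell_t)$ for $t_1\le t<t_2-1$. By (\ref{eq:chain}), all these errors sum to $O(\gamma\eta T)+o(T)$.

\emph{Entering a window.} Each $j\in N$ minimizes $K(\cdot,m(u))$, and $\mu_0$ has full support. Hence $\bar\mu(U_j)=e^{-o(T)}$. The chain has finitely many states, so $h(\mu_{t_1},\bar\mu)=o(T)$.

\emph{Leaving a window.} By (\ref{eq:chain}) and Step 2,
\[
n_{t_2}-n_{t_1}=T\bigl(m(u+\eta)-m(u)\bigr)+O(\gamma\eta T)+o(T).
\]
By Lemma \ref{lem:lln}, the exact Bayesian update of $\mu_{t_1}$ by the data of the window is then within $h$-distance $O(\gamma\eta T)+o(T)$ of $\mu_{t_2}=\bar\mu[Tm(t_2/T)]$. The error $h_{t_2-1}$ is at most this distance plus the earlier errors in the window.

\emph{Outside the windows.} There are at most $\gamma T+o(T)$ such dates. Apart from the cost of entering a window, each contributes at most $1+2\|\ell_t\|+2EZ$. The passage from $m_k$ to $m_{k+1}$ costs a further $O(\gamma T)$, by (\ref{eq:list}).

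The errors in a block thus total $O(\gamma T)$. Since $\gamma\to0$ and the blocks grow geometrically, the learner is admissible.

\medskip
\emph{Step 6. Her frequency.} Summing over windows and gaps gives
\[
(n_{\lfloor Tu\rfloor}-n_T)/T=m(u)-m(1)+O(\gamma),
\]
uniformly in $u\in[1,2]$. Let $\epsilon_k=d(\sigma_T,v(\ln T))$. By (\ref{eq:list}),
\[
d\bigl(\sigma_{\lfloor Tu\rfloor},v(\ln(Tu))\bigr)\le\epsilon_k/u+O(\gamma).
\]
Taking $u=2$ gives $\epsilon_{k+1}\le\epsilon_k/2+O(\gamma)$, so $\epsilon_k\to0$. The same inequality now proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm:bayes}}\label{ap:bayes}

\emph{Part (i).} Keep the actions of the learner from Theorem \ref{thm:suf}, and let $\mu'_t$ be the exact posterior. Lemma \ref{lem:conc} applies to both $\mu_t$ and $\mu'_t$. Along any subsequence on which $\sigma_t$ converges, the two beliefs converge to the same point mass. So $d(\mu_t,\mu_t')\to0$, and $(\mu_t',x_t,y_t)$ is admissible.

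\medskip
\emph{Part (ii).} The learner will use a few extra actions in place of errors of updating. The first lemma lets her steer the odds between tied models. The second creates room in the action counts for doing so.

\begin{lem}\label{lem:steer}
Let the environment be regular, $S=\Theta(\sigma)$ and $\gamma>0$. There is a Lipschitz function $\Psi:V_S\to\R_+$, with $\Psi(0)=0$, such that whenever $|z|>\gamma$ some action $x$ satisfies $E_x\Psi(z+\ell(x,y))\le\Psi(z)-1$.
\end{lem}
\begin{proof}
We may assume $|S|\ge2$. The drifts $E_x\ell$ for $x\in\supp\sigma$ span $V_S$, and their $\sigma$-weighted average is zero. So they span $V_S$ positively. Fix a Euclidean norm. By dominated convergence, there are $c,R>0$ such that, outside the ball of radius $R$, some action lowers the expected norm of $z+\ell$ by at least $c$. The ball can therefore be reached from $z$ in expected time at most a constant times $|z|$.

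The union $A$ of the supports of the increments also spans $V_S$ positively. For $a\in A$, write $-a=\sum_ic_ia_i$ with $a_i\in A$ and $c_i\ge0$. By Dirichlet's approximation theorem, there is $n\ge1$ such that each $nc_i$ is as close as we wish to an integer $k_i\ge0$. Then $(n-1)a+\sum_ik_ia_i$ is close to $-a$. The closure of the set of finite sums from $A$ is thus a group, and by (R2) it is all of $V_S$.

By compactness, from every point of the ball some action sequence of uniformly bounded length reaches $\{|z|<\gamma/2\}$ with probability bounded away from zero. After a failure, return to the ball and try again. This reaches $\{|z|<\gamma/2\}$ from any $z$ in expected time at most $C(1+|z|)$, for some $C$.

Fix $L>2C(1+1/\gamma)$ and define
\[
\Psi(z)=\inf E\Bigl[\tau+L\Bigl|z+\sum_{t<\tau}\ell_t\Bigr|\Bigr],
\]
where the infimum is over all strategies and integrable stopping times $\tau$. Then $\Psi$ is $L$-Lipschitz and $0\le\Psi(z)\le L|z|$. Conditioning on the first step gives
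\[
\Psi(z)\ge\min\{L|z|,\ 1+\min_xE_x\Psi(z+\ell)\}.
\]
For $|z|>\gamma$ we have $\Psi(z)\le C(1+|z|)+L\gamma/2<L|z|$. Hence $\Psi(z)\ge1+\min_xE_x\Psi(z+\ell)$.
\end{proof}

\begin{lem}\label{lem:room}
In a regular environment there are $c>0$ and a Lipschitz map $\psi:\Delta X\to\R^X$ with the following properties. First, $\psi(\sigma)(x)=1$ whenever $\sigma(x)\le c$. Second, $K(\cdot,\psi(\sigma))$ is constant on $\{\theta:K(\theta,\sigma)\le\min K(\cdot,\sigma)+c\}$.
\end{lem}
\begin{proof}
Fix $\sigma^0$. By (R1), there is a vector $\psi^0$, equal to one outside $\supp\sigma^0$, such that $K(\cdot,\psi^0)$ is constant on $\Theta(\sigma^0)$. Since $X$ and $\Theta$ are finite, this vector has both properties throughout a neighborhood of $\sigma^0$, for small enough $c$. Take a finite subcover and the smallest $c$, and combine the vectors by a Lipschitz partition of unity.
\end{proof}

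\emph{Target counts.} For small $\gamma$, every coordinate of $\sigma+\gamma\psi(\sigma)$ is at least $\gamma$, and $\Theta(\sigma+\gamma\psi(\sigma))=\Theta(\sigma)$. We use only stages in which $\gamma$ is small. Given a segment $m(u)=u\sigma$, where $\sigma=\sigma(\ln u)$, define
\[
\hat m(u)=u^{1+C\gamma}\bigl(\sigma+\gamma\psi(\sigma)\bigr).
\]
Then $\Theta(\hat m(u))=\Theta(m(u))$ and, almost everywhere,
\[
\hat m'(u)=u^{C\gamma}\Bigl[a(u)+\gamma\psi+\gamma u\frac{d\psi}{du}+C\gamma(\sigma+\gamma\psi)\Bigr].
\]
In a coordinate with $\sigma(x)<c$, we have $\psi=1$ and $d\psi/du=0$. In any other coordinate, the last term is at least $C\gamma c/2$, while the two middle terms are bounded by a constant times $\gamma$. So we can fix $C$, depending only on the primitives, such that in every coordinate
\begin{equation}\label{eq:slack}
a(u)(x)+\gamma\le\hat m'(u)(x)\le a(u)(x)+O(\gamma).
\end{equation}

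Use the stages of Appendix \ref{ap:suf}, but with time scales defined recursively. Let $T_{k+1}$ be the smallest number with $T_{k+1}\hat m_{k+1}(1)\ge T_k\hat m_k(2)$ in every coordinate. The vectors $\hat m_{k+1}(1)$ and $2^{-1-C\gamma}\hat m_k(2)$ differ by $O(\gamma^2)$. This follows from (\ref{eq:list}) and the fact that $\gamma$ changes by at most $\gamma^2$ between stages. Their coordinates are at least $\gamma/2$, so $T_{k+1}/T_k=2+O(\gamma)$.

Fix a block, and write $T=T_k$ and $m=m_k$. For each good $u$, let $S=\Theta(m(u))$, and take $\Psi$ from Lemma \ref{lem:steer}, with Lipschitz constant $L\ge1$. Choose a plan $\rho$ on $S$ with $D(\rho)<\eps$ and with $\rho_X$ within $\eps$ of $a(u)$ in each coordinate, where $(L+1)\eps\le\gamma/4$. Require $2\eta^*(u)EZ$ to be less than half the smallest gap between $K(\theta,\hat m(u))$, $\theta\notin S$, and the minimum. Select intervals as in Step 2 of Appendix \ref{ap:suf}.

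The \emph{checkpoints} are $1$, $2$, and the endpoints of the intervals. The learner makes her action counts equal to $\lceil T\hat m(u)\rceil$ at each checkpoint $u$ in turn. These targets are nondecreasing within and across blocks. Between checkpoints she thus has a quota for each action, and chooses only the order in which to use them.

Checkpoints are at most $\gamma$ apart. So her frequency at date $\lfloor Tu\rfloor$ is $m(u)/u+O(\gamma)$, uniformly in $u\in[1,2]$. Let $\chi$ be piecewise linear with $\chi(k\ln2)=\ln T_k$. Its slope tends to one, and (\ref{eq:list}) gives $d(\w(\chi(s)),v(s))\to0$. It remains to choose the order so that she is admissible.

\medskip
\emph{The order of actions.} Outside the selected intervals the order is arbitrary. Including the passage to the next block, this concerns $O(\gamma T)$ dates.

In an interval $[u,u+\eta]$ she begins with a \emph{run} of $\lfloor\eta T\rfloor$ periods, during which she keeps a copy of the chain for $\rho$. Let $z_t\in V_S$ be the class of $\ln\mu_t-\ln\nu_t$ on $S$, where $\mu_t$ is her exact posterior and $\nu_t$ is the belief of the chain.
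\begin{itemize}
\item If $|z_t|\le\gamma$, she takes the action of the chain and advances the chain.
\item Otherwise she takes the action given by Lemma \ref{lem:steer} and pauses the chain.
\end{itemize}
She stops the run early if it calls for an action whose quota is used up. After the run, she uses the remaining quotas in any order.

At the start of the run, $|z_t|=o(T)$, by Lemma \ref{lem:lln} and because $K(\cdot,\hat m(u))$ is constant on $S$. The choice of $\eta^*$ gives $\mu_t(S^c)=o(1)$ throughout the run.

When the chain advances, $|z_{t+1}-z_t|=h(\nu_{t+1},B(x_t,y_t,\nu_t))$. When it is paused, $z_{t+1}=z_t+\ell_t$, and $\Psi(z_t)$ falls by at least one in conditional mean. Since $\Psi\ge0$, Lemma \ref{lem:lln} and (\ref{eq:chain}) show that there are at most $L\eps\eta T+o(T)$ pauses.

The run therefore uses each action $x$ at most $\eta T(a(u)(x)+\gamma/4)+o(T)$ times. By (\ref{eq:slack}) and Step 2 of Appendix \ref{ap:suf}, the quota is at least $\eta T(a(u)(x)+\gamma/2)-1$. So the run is not stopped early.

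By the upper bound in (\ref{eq:slack}), only $O(\gamma\eta T)+o(T)$ periods of the interval remain after the run. When the chain advances, $\lambda_t\le\lambda(\nu_t,x_t)+\gamma+o(1)$. In all other periods $\lambda_t\le1$. By (\ref{eq:chain}), the errors of choice in the block total $O(\gamma T)$. Hence the learner is admissible.

\medskip
\emph{Part (iii).} Each $K(\theta,x)$ is a nonconstant analytic function of its own parameter $Q_\theta(\cdot\mid x)$. Under Lebesgue measure on these parameters, the matrix $K$ therefore has an absolutely continuous distribution. So almost surely, for every $S$, any collection of at most $|S|-1$ of the vectors $K(\cdot,x)$ is linearly independent in $V_S$.

If $S=\Theta(\sigma)$, the vectors with $x\in\supp\sigma$ are linearly dependent, since their $\sigma$-weighted average is zero in $V_S$. Hence there are at least $|S|$ of them, and they span $V_S$. This is (R1).

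Now fix $y_0\in Y$. For any $|S|$ actions, the vectors $\ell(x,y_0)$ have an absolutely continuous joint distribution in $V_S$, which has dimension $|S|-1$. By Kronecker's theorem, they almost surely generate a dense subgroup. This is (R2). \qed

\subsection{Proof of Proposition \ref{prop:two}}\label{ap:two}

(i) One inclusion is Proposition \ref{prop:G}(iv). For the other, take $\rho^k\to\rho$ as in the proof of Proposition \ref{prop:G}(ii). Identify a belief with its log-odds $z\in[-\infty,\infty]$, and let $\phi_R(z)=(z-R)^+$.

The function $\A\phi_R$ is bounded by $2EZ$. It extends continuously to $[-\infty,\infty]\times X$, with value $0$ at $z=-\infty$ and $b(x)$ at $z=\infty$. Since $|\int\A\phi_R\,d\rho^k|\le D(\rho^k)$, we have $\int\A\phi_R\,d\rho=0$. Letting $R\to\infty$ gives $\int_{\{z=\infty\}}b\,d\rho=0$. On that set $x\in F(\delta_{\theta_1})$, where $b$ has a constant nonzero sign. So the set has measure zero. The same argument applies at $z=-\infty$.

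(ii) By Theorem \ref{thm:nec}, every accumulation point of $\sigma_t$ is $\sigma(0)$ for a solution on $\R$. Let $g(s)=\int b\,d\sigma(s)$. When $g>0$, the only closest model is $\theta_1$, so $\dot g\le-g$. If $g$ were ever positive, it would grow without bound backward in time, which is impossible. By symmetry, $g\equiv0$.

Thus $\alpha(s)\in G(\Theta)$ almost everywhere. By Proposition \ref{prop:G}(i), $\sigma(0)=\int_{-\infty}^0e^s\alpha(s)\,ds$ belongs to $G(\Theta)$.

(iii) In a steady state with beliefs in $\Delta^\circ\Theta$, the log-odds have a density. The action is therefore almost surely given by a fixed measurable selection from $F$. Under that selection the log-odds form a Markov chain with a positive transition density, which has at most one invariant law. So $G(\Theta)$ has at most one element by (i), and it is nonempty by (ii). \qed

\subsection{Proof of Proposition \ref{prop:pure}}\label{ap:pure}

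Let $S=\Theta(\delta_x)$, and let $K^*$ be the value of $K(\cdot,x)$ on $S$. Suppose that $\delta_x\in G(S)$. Proposition \ref{prop:G}(ii) gives a steady state $\rho$ with $\int\bar K(\mu,x)\,d\rho=K^*$. By Jensen's inequality, $\bar K(\mu,x)\le K^*$ for every $\mu\in\Delta S$, with equality only if $B(x,y,\mu)=\mu$ almost surely. So $\rho$-almost every $\mu$ has the required properties.

Conversely, let $\mu$ be as in the statement. Then $\ell(x,y)$ is almost surely constant on $\supp\mu$. Given $\delta>0$, choose a finite $N\subseteq S$ within $\delta$ of $S$, and a belief $\nu^*$ on $N\cap\supp\mu$ with $d(\nu^*,\mu)\le\delta$. Fix $n$. Start from some $\nu_0\in\Delta^\circ N$, play $x$ for $n$ periods, and update by Bayes' rule. For every test,
\[
H(p,\phi)\ge p(x)-\frac1n\sum_{t<n}E\lambda(\nu_t,x)-\frac1nE\,h(\nu_n,\nu_0).
\]
Since $\nu^*$ is unchanged by updating, the first average has limit superior at most $\delta$ as $\nu_0\to\nu^*$. The last term equals $n^{-1}E\osc_N\sum_{t<n}\ell_t$ and does not depend on $\nu_0$. It tends to zero by the law of large numbers, because $K(\cdot,x)$ is constant on $N$.

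Thus $J_N(\delta_x)\le\delta$ by Lemma \ref{lem:dual}. Letting $\delta\to0$ gives $\delta_x\in G(S)$. \qed

\subsection{The initial point in (\ref{eq:APT})}\label{ap:anchor}

We show that the approximating solution cannot be required to start exactly at $\w(s)$, even for (\ref{eq:EPY}). Let $X=Y=\{0,1\}$, with $y=x$ surely. Let $Q_\theta(1\mid x)=\theta\in[\frac14,\frac34]$, with a uniform prior. Let $\pi_k$ be the posterior after $k+1$ ones and $k$ zeros. Its mean exceeds $\frac12$, and $\pi_k\to\delta_{1/2}$.

Let $F(\mu)$ contain $1$ when the mean of $\mu$ is at least $\frac12$. Let it contain $0$ when the mean is at most $\frac12$, and also when $\mu=\pi_k$ for some $k$. The graph of $F$ is closed.

Consider the policy that chooses $0$ at each $\pi_k$ and whenever the mean is below $\frac12$, and chooses $1$ otherwise. It generates the actions $1,0,1,0,\dots$, so $\sigma_t(1)\to\frac12$. At odd dates $\sigma_t(1)>\frac12$. The only solution of (\ref{eq:EPY}) from such a point satisfies $\dot\sigma(1)=1-\sigma(1)$, and so it does not approximate $\w$.

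\end{document}
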